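# Sharp thresholds for first passage percolation on the complete graph to follow the minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $K_n$ independent costs $E^{s_n}$, with $E$ exponential and $s_n\to\infty$. Eckhoff, Goodman, van der Hofstad and Nardi proved that any fixed number $m$ of steps of the first passage exploration converge to invasion percolation on the Poisson-weighted infinite tree. We show that this holds in total variation if and only if $m=o(\min(s_n,n^{2/3}))$. The geodesic between two given vertices is with high probability the minimum spanning tree path if and only if $s_n/n^{1/3}\to\infty$. This proves their conjecture on the hopcount. The whole smallest-weight tree becomes the minimum spanning tree at $s_n\asymp\sqrt n$, and we compute the limiting probability throughout this window.

## 1. Introduction

Let $(X_e)$ be independent exponential *weights* of mean $n$ on the edges of $K_n$, and give $e$ the *cost* $X_e^{s}$, where $s=s_n\to\infty$. Up to scaling this is the model $E^{s_n}$ of [1]. Write $\pi_{u,v}$ for the cheapest path from $u$ to $v$, $H_n$ for the number of edges of $\pi_{1,2}$, and $\mathrm{SWT}_u=\bigcup_v\pi_{u,v}$ for the smallest-weight tree. Let $T$ be the minimum spanning tree and $P_{u,v}$ the path from $u$ to $v$ in $T$. Let $\theta(x)$ be the survival probability of a Poisson($x$) branching process.

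Two procedures grow a tree from a root. The *FPP exploration* (Dijkstra's algorithm) adds vertices in order of their cost distance from the root. *Invasion percolation* (Prim's algorithm) always adds the lightest edge leaving the current tree. For either one, let $v_0,v_1,\dots$ be the vertices in order of addition, let $v_{a_k}$ be the parent of $v_k$, and let $x_k$ be the weight of the edge between them. The record $\mathcal R_m=(a_k,x_k)_{k\le m}$ encodes the shape, weights and order of the first $m$ steps.

We write $\mathcal R_m^{\rm FPP}$ and $\mathcal R_m^{\rm Prim}$ for the two records on $K_n$. We write $\mathcal R_m^{\rm PWIT}$ for the record of invasion percolation on the Poisson-weighted infinite tree (PWIT), in which the weights from each vertex to its children form an independent rate-one Poisson process.

### Previous results

* The local theorem of [1, Theorem 1.2 and Section 2.2] couples the FPP exploration to invasion percolation on the PWIT for **fixed** $m$. The authors suggest, without proof, that a coupling may persist up to size $o(s_n^2)$.
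* For $s_n=o(n^{1/3})$, the companion paper [2] proves a central limit theorem for $H_n$, centred at $s_n\log(n/s_n^3)$. Fixed $s$ was treated in [6]. The cost of $\pi_{1,2}$ is studied in both [1] and [2].
* Addario-Berry, Broutin, Goldschmidt and Miermont [3] proved that $T$, with graph distances divided by $n^{1/3}$ and the uniform measure, converges in distribution in the Gromov–Hausdorff–Prokhorov topology to a compact measured tree $\mathscr M$.

Section 2.6 of [1] conjectures that for $s_n^3/n\to\infty$ the hopcount has the same scaling limit as distances in $T$. It also asks how fast $s_n$ must grow for each of three events: $\pi_{1,2}=P_{1,2}$; $\mathrm{SWT}_1=T$; and $\mathrm{SWT}_u=T$ for all $u$. I know of no earlier rigorous answers. In the physics literature, the crossover for paths is predicted in [12], and the third event is studied in [13]. Thresholds for a different interpolation, between uniform and minimum spanning trees, appear in [14, 15].

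### New results

**Theorem 1 (exact range of the local theorem).** Let $1\le m=m_n\le n-1$.

(a) With the same weights and root, the FPP exploration and Prim's algorithm make the same first $m$ steps with high probability (whp) if and only if $m=o(s_n)$.

(b) $d_{\rm TV}(\mathcal R_m^{\rm FPP},\mathcal R_m^{\rm PWIT})\to0$ if and only if $m=o(\min(s_n,n^{2/3}))$.

In particular, step-by-step agreement ends at order $s_n$, well before $s_n^2$.

**Theorem 2 (one geodesic).** $\mathbb P(\pi_{1,2}=P_{1,2})\to1$ if and only if $s_n/n^{1/3}\to\infty$. In that case $H_n/n^{1/3}$ converges in distribution to the distance between two independent points sampled from the mass measure of $\mathscr M$.

**Theorem 3 (whole trees).** Suppose $s_n/\sqrt n\to\sigma\in[0,\infty]$, and put $I=\int_1^\infty (x\theta'(x))^2\,dx\in(0,\infty)$. Then
$$
\mathbb P(\mathrm{SWT}_1=T)\to \exp\Big(-\frac{\pi^2I}{6\sigma^2}\Big),\qquad
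\mathbb P(\mathrm{SWT}_u=T\text{ for all }u)\to \exp\Big(-\frac{\pi^2I}{4\sigma^2}\Big).
$$
The limits are read as $0$ for $\sigma=0$ and $1$ for $\sigma=\infty$.

The sufficiency parts of Theorems 1 and 2 come from two inequalities that hold on every graph.

**Theorem 4.** Give a finite connected graph i.i.d. exponential weights $X_e$ and costs $g(X_e)$, where $g:(0,\infty)\to(0,\infty)$ is $C^1$ and $xg'(x)/g(x)\ge s>1$ for all $x$.

(a) From any root, the probability that the FPP exploration and Prim's algorithm differ within $m$ steps is at most
$$\zeta(2-1/s)\,\frac{m(m+1)}{2s^2}.$$

(b) If $L$ is the number of edges of $P_{u,v}$, then
$$
\mathbb P(\pi_{u,v}=P_{u,v}\mid T)\ \ge\ \frac{\Gamma(1+1/s)^L}{\Gamma(1+L/s)}\ \ge\ \exp\Big(-\frac{\pi^2L(L-1)}{12s^2}\Big).
$$

Section 7 applies these to more general cost distributions. Below, $c$ and $C$ are positive constants independent of $n$ that may change from line to line.

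## 2. Proof of Theorem 4

By scaling we may take the weights to have mean one.

**(a)** Let $\phi=g^{-1}$, so that $y\phi'(y)\le\phi(y)/s$. View the exploration as fluid spreading from the root, and let $\tau_k$ be the time at which the $k$th edge $e_k$ is accepted. An edge $e$ is *active* from the time $\alpha_e$ when its first endpoint is reached until its second endpoint is reached. Its *exposure* $\lambda_e(t)$ is $0$ before $\alpha_e$, equals $\phi(t-\alpha_e)$ while $e$ is active, and is constant afterwards. An active edge is accepted when its exposure reaches $X_e$.

Given the accepted edges and their acceptance times up to time $t$, all we know about any other edge $e$ is that $X_e>\lambda_e(t)$. Hence the residuals $X_e-\lambda_e(t)$ are independent mean-one exponentials, and $\lambda_e$ is the compensator of the acceptance of $e$. In particular, the total exposure increases by independent mean-one exponentials between successive acceptances. So $\Lambda=\sum_e\lambda_e(\tau_m)$ satisfies $\mathbb E\Lambda^2=m(m+1)$.

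If the algorithms differ, then for some $k\le m$ an edge $h$ active just before $\tau_k$ has $X_h<X_{e_k}=\lambda_{e_k}(\tau_k)$. Given the history at $\tau_k$, this has probability at most $(\lambda_{e_k}(\tau_k)-\lambda_h(\tau_k))_+$. Summing and passing to compensators gives
$$
\mathbb P(\text{they differ})\le\mathbb E\sum_{e\ne h}\int_0^{\tau_m}\mathbf 1\{e,h\text{ active}\}\,(\lambda_e-\lambda_h)_+\,d\lambda_e. \tag{1}
$$

Only pairs with $A=\alpha_h-\alpha_e>0$ contribute. Suppose their common active period, stopped at $\tau_m$, is nonempty and ends at $\alpha_e+B$. For $y>A$ we have $\phi(y-A)\ge\phi(y)(1-A/y)^{1/s}$. The integral in (1) is therefore
$$
\begin{aligned}
\int_A^B\big(\phi(y)-\phi(y-A)\big)\phi'(y)\,dy
&\le\frac{\phi(B)^2}{s^2}\int_A^B\log\frac1{1-A/y}\,\frac{dy}y\\
&=\frac{\phi(B)^2}{s^2}\sum_{j\ge1}\frac{1-(A/B)^j}{j^2}.
\end{aligned}
$$
For $z\in[0,1]$ we have $1-z^j\le\min(1,j(1-z))\le(j(1-z))^{1/s}$. So the last expression is at most
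$$
\frac{\zeta(2-1/s)}{s^2}\,\phi(B)\phi(B-A)\le\frac{\zeta(2-1/s)}{s^2}\,\lambda_e(\tau_m)\lambda_h(\tau_m).
$$
Each unordered pair contributes at most once, so the products of exposures sum to at most $\Lambda^2/2$. This proves (a).

**(b)** For $f\in T$, let $r_f$ be the least weight of a non-tree edge joining the two components of $T-f$, with $r_f=\infty$ if there is none. A spanning tree is the minimum one exactly when $X_f<r_f$ for all its edges. So, given $T$ and all non-tree weights, the tree weights are *independent* exponentials conditioned on $X_f<r_f$. The exponential density is decreasing, so the ratios $X_f/r_f$ are stochastically dominated by independent uniform variables $U_f$ on $[0,1]$.

Write $P=P_{u,v}$, and suppose $\sum_{f\in P}(X_f/r_f)^s<1$. Let $Q$ be another path from $u$ to $v$, and let $y$ be the largest weight in $Q\setminus P$. For each $f\in P\setminus Q$, the path $Q$ crosses between the components of $T-f$ by a non-tree edge, so $r_f\le y$. Hence
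$$
\sum_{f\in P\setminus Q}g(X_f)\le g(y)\sum_{f\in P}(X_f/r_f)^s<g(y)\le\sum_{e\in Q\setminus P}g(X_e).
$$
Thus $P$ is the geodesic. Dirichlet's integral gives $\mathbb P(U_1^s+\dots+U_L^s<1)=\Gamma(1+1/s)^L/\Gamma(1+L/s)$, which proves the first inequality.

For the second, $F(z)=\log\Gamma(1+z)$ satisfies $F(0)=0$ and $F''\le\pi^2/6$ on $[0,\infty)$. So $F(\frac{j+1}s)-F(\frac js)-F(\frac1s)\le \pi^2j/(6s^2)$. Sum over $0\le j<L$. ∎

## 3. Preliminaries on $K_n$

### Random graph estimates

Let $G_x$ be the graph of edges of weight at most $x$. It has law $G(n,1-e^{-x/n})$. Write $\mathcal C(v)$ for the component of $v$. We use the following known facts.

**(R1)** Component sizes are dominated by branching processes. For $x<1$ this gives $\mathbb E|\mathcal C(v)|\le1/(1-x)$, with uniformly exponential tails if $x$ is bounded away from $1$. For $x=1$ it gives $\mathbb P(|\mathcal C(v)|\ge k)\le Ck^{-1/2}$. Counting tree components gives $\mathbb P(|\mathcal C(v)|=k)\ge ck^{-3/2}$ for $x=1$ and $k\le n^{2/3}$.

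**(R2)** In $G_1$ the largest component has size $\Theta_{\mathbb P}(n^{2/3})$, and the sum of squared component sizes is $O_{\mathbb P}(n^{4/3})$ [5].

**(R3)** Fix $R$ and $\gamma>0$. If $x=1+\varepsilon\le R$ and $\varepsilon^3n\to\infty$, the largest component has size in $(1\pm\gamma)\theta(x)n$ with probability at least $1-e^{-c\varepsilon^3n}$. If $\varepsilon$ is bounded below, all other components have size at most $\log^2n$, except with probability smaller than any power of $1/n$ [8, Theorem 4]. On $(1,R]$, both $\theta(x)$ and $1-x(1-\theta(x))$ are of order $x-1$.

**(R4)** The number of connected graphs on $k$ labelled vertices with $k+l$ edges is $k^{k-2}$ for $l=-1$, is $O(k^{k-1/2})$ for $l=0$, and is at most $(C/l)^{l/2}k^{k+(3l-1)/2}$ for $l\ge1$ [7, Chapter 5].

Let $\Sigma_j(x)=\sum|\mathcal C_1|^2\cdots|\mathcal C_j|^2$, summed over ordered $j$-tuples of distinct components of $G_x$. Put $S_j=\mathbb E\Sigma_j$.

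**Lemma 5.** Let $\varepsilon_0=n^{-3/10}$. For $j\in\{3,4\}$ and large $n$,
$$
S_j(x)\le\begin{cases}
(n/(1-x))^j,&x<1,\\
C(n\varepsilon_0)^{2j},&x\le1+\varepsilon_0,\\
Cn^{j+1}(x-1)^{3-j},&1+\varepsilon_0\le x\le20,\\
Cn^{j+1}e^{-x/4},&x\ge20.
\end{cases}
$$
Also $\Sigma_1(1+\varepsilon)=O_{\mathbb P}(\varepsilon^2n^2)$ if $\varepsilon\le1$ and $\varepsilon^3n\to\infty$.

*Proof.* Removing a revealed component leaves a smaller random graph. Hence $S_j\le S_1^j$, and (R1) gives the first line.

Let $x=1+\varepsilon\le20$ with $\varepsilon^3n\to\infty$. Fix $\gamma$ so small that $x(1-(1-\gamma)\theta(x))\le1-c\varepsilon$. Call a component *big* if its size lies in $(1\pm\gamma)\theta(x)n$, and let $N$ count the big components. Given that a specified set is a big component, the rest of the graph has mean degree at most $1-c\varepsilon$, so its $\Sigma_i$ has mean at most $(Cn/\varepsilon)^i$. In particular $\mathbb E[N(N-1)]\le C(\varepsilon^3n)^{-1}\mathbb EN$, which gives $\mathbb EN\le2$. Therefore, for $1\le j\le4$,
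$$
\mathbb E[\Sigma_j;N\ge1]\le C\big((\varepsilon n)^2(n/\varepsilon)^{j-1}+(n/\varepsilon)^j\big)\le Cn^{j+1}\varepsilon^{3-j}.
$$
With (R3), this proves the third line and the last assertion. It also gives $S_1(1+\varepsilon_0)\le C(n\varepsilon_0)^2$. The second line follows because $S_1$ is increasing.

Finally, at most one component has more than $n/2$ vertices. Components of sizes $k_i\le n/2$ each contain a spanning tree, and together they require at least $\frac n4\sum k_i$ edges to be absent. So for $x\ge20$,
$$
S_j(x)\le jn^2\Big(\sum_{k\ge1}k^2\frac{n^k}{k!}k^{k-2}(x/n)^{k-1}e^{-xk/4}\Big)^{j-1}\le jn^2(Cne^{-x/4})^{j-1}.\qquad∎
$$

### The law of Prim's algorithm

By symmetry we may take the root uniform and independent of the weights, and we do so from now on.

Before step $k$, every edge from $v_i$ to an unreached vertex is conditioned only to exceed $\ell_i=\max_{i<l<k}x_l$, where $\ell_{k-1}=0$. By the memoryless property, the following hold given the past.

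* The variable $\xi_k=\sum_{i<k}(x_k-\ell_i)_+$ is exponential with rate $r_k=1-k/n$.
* Given also $x_k$, the index $a_k$ is uniform on $\{i<k:\ell_i<x_k\}=\{b_k,\dots,k-1\}$. Here $b_k=\max\{i<k:x_i>x_k\}$ and $x_0=\infty$.
* The label $v_k$ is independently uniform among the unreached vertices.

Thus the $\xi_k$ are independent, and $(\xi_k)_{k\le m}$ and $(x_k)_{k\le m}$ determine each other. Given all the $x_k$ and $v_k$, the $a_k$ are independent. On the PWIT, the first two statements hold with $r_k$ replaced by $1$.

Place a *gap* $k$ between the integers $k-1$ and $k$, and close it at time $x_k$. The open gaps cut $\{0,\dots,n-1\}$ into *blocks*. Then $\xi_k$ is the integral, up to time $x_k$, of the size of the block immediately left of gap $k$. This is the exponential-clock construction of the following Markov chain.

**(P1)** Each element $i$ of the block immediately left of an open gap $k$ closes that gap at rate $r_k$, and then $a_k=i$.

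Prim's algorithm exhausts a component of $G_t$ before leaving it. It then enters a uniform unreached vertex, and the edges among the unreached vertices are unexamined. This gives:

**(P2)** The blocks at time $t$ are the components of $G_t$. Given $G_t$, they appear in size-biased order. Given the earlier blocks, a block starting at $k$ has the size of the component of a given vertex in $G(n-k,1-e^{-t/n})$.

The use of Prim's order to turn components into intervals is due to Broutin and Marckert [9]. The chain (P1) is a form of the interval coalescent of Martin and Ráth [11]. For the comparison of Prim's algorithm on $K_n$ and on the PWIT, see also [4].

## 4. Proof of Theorem 1

For a record $\mathcal R_m$, define $D_0=0$ and $D_k=D_{a_k}+x_k^s$. Call the record *sorted* if $D_0<\dots<D_m$. The FPP record is almost surely sorted.

**Proposition 6.** If $m\to\infty$ and $s\le Km$ for a constant $K\ge1$, then $\liminf\mathbb P(\mathcal R_m^{\rm Prim}\text{ is not sorted})>0$.

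*Proof.* We may pass to subsequences and reduce $m$ by a constant factor, increasing $K$ accordingly. So assume $m\le n/2$, and that either $m\le n^{2/3}$ or $m/n^{2/3}\to\infty$.

*Step 1: a large block appears early.* We show that for some $x\in[1,2]$, with probability at least $c$, a block at time $x$ has size at least $m/8$ and lies in $[0,3m/4]$.

Let $\mathcal K$ be the set of components of $G_x$ with size in $[m/8,m/2]$, and let $W$ be their total size. Let $V=\sum_{\mathcal C}|\mathcal C|\min(|\mathcal C|,m)$, summed over all components. Generate the size-biased order by independent exponential clocks of rates $|\mathcal C|$.

By time $m/(8V)$, some clock in $\mathcal K$ rings with probability $1-e^{-mW/(8V)}$. The sum of $\min(|\mathcal C|,m)$ over components outside $\mathcal K$ that ring by then is independent of this event and has mean at most $m/8$. It is therefore at most $m/4$ with probability at least $1/2$. When both events occur, the first member of $\mathcal K$ is the required block. So it suffices to prove $\mathbb P(mW\ge cV)\ge c$.

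If $m\le n^{2/3}$, take $x=1$. By (R1), $\mathbb EV\le Cn/\sqrt m$ and $\mathbb EW\ge cn/\sqrt m\ge cm$. Revealing one component at a time gives
$$\mathbb EW^2\le\big(m+n\,\mathbb P(|\mathcal C(1)|\ge m/8)\big)\mathbb EW\le C(\mathbb EW)^2.$$
The Paley–Zygmund and Markov inequalities give the claim.

If $m/n^{2/3}\to\infty$, choose $x$ with $\theta(x)n=m/4$. Then $W\ge m/8$ whp by (R3), and $V=O_{\mathbb P}(m^2)$ by Lemma 5.

*Step 2: many pairs merge.* Consider only the gaps $1,\dots,m$. By (P1) they form a Markov chain with total jump rate at most $m$, and $r_k\ge1/2$ for each of them. Call a closing *eligible* if it occurs after time $1/2$ while at least two of these gaps to its right are open. Let $Z$ be the sum of $|A||B|$ over eligible closings, where $A$ and $B$ are the left and right blocks being merged.

By (P2), the block found in Step 1 is followed by a singleton with conditional probability at least $e^{-2}$. In that case all closings inside it after time $1/2$ are eligible. The products $|A||B|$ over all closings inside a block of size $k$ sum to $\binom k2$. By (P2) and (R1), the closings before time $1/2$ contribute $O(m)$ in expectation. Hence, for some $c_0>0$,
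$$\mathbb P(Z\ge c_0m^2)\ge c_0. \tag{2}$$

*Step 3: a merger can destroy sortedness.* Let $\mathcal G_i$ be generated by the times and positions of the first $i$ closings, and the parents chosen at the first $i-1$. Suppose the $i$th closing is eligible, occurs at gap $f$, and merges $A$ and $B$. Let $k<l$ be the next two open gaps to its right, and put $h=1/(4Km)$. Let $F_i$ be the event that

* the next two closings are $k$ and then $l$, both by time $x_f+h$;
* $a_k\in B$, $a_l\in A$ and $a_l\le a_f$.

For an ineligible closing put $F_i=\varnothing$. Given $\mathcal G_i$, the index $a_f$ is uniform on $A$. So for an eligible closing, (P1) gives
$$
\mathbb P(F_i\mid\mathcal G_i)\ge e^{-mh}\,\frac{h^2}2\cdot\frac{|B|}2\cdot\frac{|A|}4\ge\frac{c|A||B|}{m^2}.
$$
On $F_i$ we have $x_k>x_f$ and $x_l^s\le(1+2h)^sx_f^s<2x_f^s$. If the record were sorted, then $a_k\ge f$ and $a_l\le a_f$ would give
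$$D_k\ge D_f+x_k^s>D_{a_f}+2x_f^s>D_{a_l}+x_l^s=D_l,$$
contradicting $k<l$. So the record is not sorted on $F=\bigcup_iF_i$.

We have $F_i\in\mathcal G_{i+3}$. Within each residue class of $i$ modulo 3, decompose according to the first $F_i$ that occurs. Adding over the classes and using (2),
$$
3\mathbb P(F)\ge\mathbb E\Big[\mathbf 1_{F^c}\sum_i\mathbb P(F_i\mid\mathcal G_i)\Big]\ge cm^{-2}\,\mathbb E[Z;F^c]\ge cc_0(c_0-\mathbb P(F)).
$$
So $\mathbb P(F)$ is bounded below. ∎

Theorem 1(a) follows from Theorem 4(a) and Proposition 6.

For part (b), the likelihood ratio of $\mathcal R_m^{\rm Prim}$ with respect to $\mathcal R_m^{\rm PWIT}$ is $\mathcal L=\prod_{k\le m}r_ke^{(1-r_k)\xi_k}$. For $m\le n/4$, under the PWIT law,
$$
\mathbb E\mathcal L^2=\prod_{k\le m}\frac{r_k^2}{2r_k-1}\le e^{Cm^3/n^2},\qquad
\mathbb E\sqrt{\mathcal L}=\prod_{k\le m}\frac{2\sqrt{r_k}}{1+r_k}\le e^{-cm^3/n^2}. \tag{3}
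$$
The first bound shows that the total variation distance between these two records tends to zero when $m=o(n^{2/3})$. With (a), this proves sufficiency.

For necessity, suppose $m\ge c\min(s,n^{2/3})$ along a subsequence. Reducing $m$ can only reduce total variation distance. After passing to a further subsequence, there are two cases.

If $s/n^{2/3}\to\infty$, reduce $m$ to order $n^{2/3}$. The FPP and Prim records then agree whp. The distance between the Prim and PWIT records is at least $1-\mathbb E\sqrt{\mathcal L}\ge c$.

If $s=O(n^{2/3})$, reduce $m$ to order $s$. By Proposition 6, Cauchy–Schwarz and the first bound in (3), the PWIT record is unsorted with probability at least $c$. The FPP record is almost surely sorted. ∎

## 5. Proof of Theorem 2

By [3] and exchangeability, $|P_{1,2}|/n^{1/3}$ converges in distribution to the distance between two independent points of $\mathscr M$. If $s/n^{1/3}\to\infty$, Theorem 4(b) therefore gives $\pi_{1,2}=P_{1,2}$ whp, and the limit of $H_n/n^{1/3}$ follows.

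For the converse, assume $s\le Kn^{1/3}$. Let $P$ be the tree path from the uniform root $v_0$ to $v_N$, where $N$ is independent and uniform on $\{1,\dots,n-1\}$. We show that $P$ fails to be a geodesic with probability at least $c$.

*Step 1: $P$ crosses the largest critical component.* Let $\mathcal C$ be the largest component of $G_1$, with ties broken by labels, and let $[i,j]$ be its block. By (P2), the expectation of $i$ given $G_1$ is at most $\Sigma_1(1)/|\mathcal C|$. So by (R2), with probability at least $1/2$,
$$cn^{2/3}\le j-i\le j\le Cn^{2/3}\quad\text{and}\quad N>j.$$

Condition on $N$ and on all the $x_k$ and $v_k$. Follow the ancestors $N,a_N,a_{a_N},\dots$, and let $l$ be the last one exceeding $j$. Given $l$, the index $a_l$ is uniform on $[b_l,j]$. We have $x_{b_l}>x_l\ge x_{j+1}>1$, so $b_l$ starts a block at time 1, and hence $b_l\le i$. Thus $a_l\in[i+1,j]$ with conditional probability at least $(j-i)/(j+1)\ge c$. In that case the parent of $v_{a_l}$ also lies in $\mathcal C$.

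So with probability at least $c$, the size $k=|\mathcal C|$ is of order $n^{2/3}$, and $P$ enters and leaves $\mathcal C$ at distinct vertices $a$ and $b$. This event and $a,b$ are determined by the endpoints of $P$, the partition into components of $G_1$, and the weights between different components. Condition on these data.

The graph $G_1[\mathcal C]$ is then a connected graph chosen with probability proportional to $\beta^{\#\text{edges}}$, where $\beta=e^{1/n}-1$. Its weights are i.i.d. with density $1+o(1)$ on $[0,1]$. The part of $P$ in $\mathcal C$ is the path from $a$ to $b$ in its minimum spanning tree.

*Step 2: there are two competing routes.* Since $\beta k^{3/2}\asymp1$, (R4) bounds the normalising constant by $C\beta^kk^{k-1/2}$.

Consider the following unicyclic graphs. Paths of lengths $h_1,h_2\in[\sqrt k,2\sqrt k]$ lead from $a$ and $b$ to two points of the cycle. These points divide the cycle into a long arc of length $\ell_1\in[3\sqrt k,4\sqrt k]$ and a short arc of length $\ell_2\in[\sqrt k,2\sqrt k]$. The paths and the cycle have $q=h_1+h_2+\ell_1+\ell_2$ vertices in total.

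For given lengths, these vertices can be chosen in $(k-2)(k-3)\cdots(k-q+1)\ge ck^{q-2}$ ways. By Cayley's forest formula, the remaining vertices can be attached in $qk^{k-q-1}$ ways. Summing over the four lengths gives at least $ck^{k-1/2}$ graphs, each with $k$ edges. So $G_1[\mathcal C]$ has this form with probability at least $c$.

*Step 3: the tree takes the more expensive route.* Let $z_1>z_2>z_3$ be the three largest weights on the cycle. The cycle has order $n^{1/3}$ edges and $1-2^{-1/s}\ge cn^{-1/3}$. So $z_3>2^{-1/s}$ with probability at least $c$, and then $z_2^s+z_3^s>1\ge z_1^s$.

Independently of their values, the weights are placed on the cycle in uniform order. With probability at least $c$, the weight $z_1$ lies on the short arc and $z_2,z_3$ lie on the long arc. The long arc has at least as many remaining edges as the short arc. By exchangeability, their total cost is at least that of the short arc's remaining edges with conditional probability at least $1/2$.

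On these events $T$ omits the edge of weight $z_1$, so $P$ uses the long arc, although the short arc is cheaper. ∎

## 6. Proof of Theorem 3

Let $D(v)$ be the cost of the tree path from the root to $v$. Call a non-tree edge $e=vv'$ a *shortcut* if $X_e^s$ is less than the cost of $P_{v,v'}$. Call it a *root shortcut* if $X_e^s<|D(v)-D(v')|$. Every root shortcut is a shortcut. All smallest-weight trees equal $T$ exactly when there is no shortcut. The root's smallest-weight tree equals $T$ exactly when there is no root shortcut.

Assume until Step 5 that $0<\sigma<\infty$.

### Step 1: only the three heaviest edges of a cycle matter

For $e\notin T$, let $z_1=X_e>z_2>z_3>\cdots$ be the weights on the cycle in $T+e$. For $j\in\{3,4\}$ and measurable $B$, counting only cycles with at least $j$ edges,
$$
\mathbb E\,\#\{e\notin T:(z_1,\dots,z_j)\in B\}\le Cn^{-j}\int_BS_j(z_j)\,dz_1\cdots dz_j. \tag{4}
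$$
To see this, delete the $j$ heaviest edges of the cycle. Tree paths minimise the largest weight, so the $j$ remaining arcs lie in distinct components of the graph of edges lighter than $z_j$. For $j$ specified edges, the joint density of their weights at $(z_1,\dots,z_j)$ is at most $n^{-j}$ times the probability that all are absent from $G_{z_j}$. Finally, at most $C\Sigma_j(z_j)$ ordered $j$-tuples of edges join $j$ distinct components of $G_{z_j}$ in a cycle. This proves (4).

Put
$$u=(z_2/z_1)^s,\qquad w=(z_3/z_1)^s,\qquad \rho=\sum_{i\ge4}(z_i/z_1)^s.$$
Then $e$ is a shortcut exactly when $u+w+\rho>1$. Let $\nu$ be the measure $u^{-1}w^{-5/4}\,du\,dw$ on $\{0<w<u<1\}$. For fixed $z_3=x$ and $s\ge8$,
$$dz_1\,dz_2=\frac{z_1z_2}{s^2}\frac{du\,dw}{uw}\le \frac{x^2}{s^2}\,d\nu.$$
So (4) gives
$$
\mathbb E\,\#\{e:z_3\in A,\ (u,w)\in U\}\le C\nu(U)\,n^{-4}\int_Ax^2S_3(x)\,dx. \tag{5}
$$
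Fix $J=[1+\delta,R]$. Lemma 5 yields
$$
\int_0^\infty x^2S_3\,dx=O(n^4),\qquad\int_0^\infty x^3S_4\,dx=O(n^{5.3}),\qquad
\limsup_n n^{-4}\int_{J^c}x^2S_3\,dx\le\omega_J, \tag{6}
$$
where $\omega_J\to0$ as $\delta\to0$ and $R\to\infty$.

By (4) and (6), the expected number of cycles with $z_4^s\ge n^{-2}z_1^s$ is $O(n^{1.3}(\log n/s)^3)=o(1)$. So whp every cycle has $\rho\le\min(nw,1/n)$.

Let $U_0=\{u+w>1\}$ and $U_n=\{|u+w-1|\le\min(nw,1/n)\}$. On both sets $u\ge1/3$. Hence $\nu(U_0)<\infty$. Also $\nu(U_n)=O(n^{-1/3})$, because $\min(nw,1/n)\le (w/n)^{1/3}$. By (5), whp no cycle has $(u,w)\in U_n$. Note that $U_0\cap\{w\le1/n\}\subset U_n$. Consequently, whp,
$$
\text{the shortcuts are the edges with }u+w>1,\text{ and each has }w>1/n\ge\rho\text{ and }u+w-\rho>1. \tag{7}
$$

The tree path from the root first meets the cycle of $e=vv'$ at a vertex that splits $P_{v,v'}$ into two sides. If the edges of weights $z_2,z_3$ lie on the same side, then $|D(v)-D(v')|/z_1^s\ge u+w-\rho$. Otherwise this ratio is at most $u-w+\rho$. So under (7), a shortcut is a root shortcut exactly when these two edges lie on the same side.

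### Step 2: shortcuts come from triangles of components

By (5) and (6), the probability that some shortcut has $z_3\notin J$ is at most $C\omega_J+o(1)$.

Cut $J$ into slices $(t,t+\eta]$ of equal length $\eta\asymp n^{-1/4}$. Let $\mathcal F_t$ be generated by the root, $G_t$ and the weights in $G_t$. Call a slice *good* if the largest component $\mathcal C_t$ of $G_t$ has at least $\theta(1+\delta)n/2$ vertices and all others have at most $\log^2n$. By (R3), whp all slices are good.

Consider the shortcuts with $z_3\in J$. By (7), $z_1-z_3=O(\log n/s)$. By (5) and Lemma 5, the expected number of cycles with $(u,w)\in U_0$ and $z_3$ this close to a slice endpoint is $O(\log n/(s\eta))=o(1)$. By (4) with $j=4$, the same change of variables and Lemma 5, the expected number with $(u,w)\in U_0$, $z_3\in J$ and $z_3-z_4\le\eta$ is $O(n\eta/s^2)=o(1)$.

So whp each such shortcut has $z_1,z_2,z_3$ in one slice $(t,t+\eta]$ and all its other cycle weights below $t$. Its three heaviest edges then join three distinct components of $G_t$ pairwise.

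In a good slice, call three edges that join three components of $G_t$ pairwise a *triple*. Call the triple *tight* if its weights $z_1>z_2>z_3$ lie in the slice and $z_2^s+z_3^s>z_1^s$. Given $\mathcal F_t$, the weights between components are independent, each equal to $t$ plus an exponential of mean $n$.

The set $\{(y,y')\in[0,z]^2:y^s+y'^s>z^s\}$ has area
$$z^2\Big(1-\frac{\Gamma(1+1/s)^2}{\Gamma(1+2/s)}\Big)\sim\frac{\pi^2z^2}{6s^2}.$$
When $(t/z)^s\le1/2$, the part with $\min(y,y')\le t$ has area $O(s^{-2}(t/z)^s)$. Integrate over $z$ in the slice, use $s\eta\to\infty$, and allow three choices of heaviest edge. A given triple is then tight with conditional probability
$$
q_t=(1+o(1))\frac{\pi^2t^2\eta}{2n^3s^2}, \tag{8}
$$
uniformly over slices.

At most $(n\log^2n)^3$ triples in a slice avoid $\mathcal C_t$. So the expected number of tight triples avoiding the largest component, over all slices, is $O(\log^6n/s^2)=o(1)$. Call a triple a *triangle* if its components are $\mathcal C_t$ and two others, $A$ and $B$. We have shown that whp every shortcut with $z_3\in J$ is the heaviest edge of a tight triangle.

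### Step 3: counting tight triangles

The number of triangles in a good slice is
$$\Delta_t=\tfrac12|\mathcal C_t|^2\sum_{A\ne B}|A|^2|B|^2,$$
summed over ordered pairs of components other than $\mathcal C_t$. Put $\Delta_t=0$ in other slices. We claim that, uniformly in $t\in J$,
$$n^{-4}\Delta_t\to\tfrac12\theta'(t)^2\quad\text{in }L^1. \tag{9}$$

As in Lemma 5, the graph outside a big component is uniformly subcritical. Hence $\mathbb E\sum_{A\ne\mathcal C_t}|A|^4=O(n)$. For each fixed $k$, the fraction of vertices in components of size $k$ converges in probability to the probability that a Poisson($t$) branching process has size $k$. The fourth-moment bound controls large $k$, so
$$\frac1n\sum_{A\ne\mathcal C_t}|A|^2\to\frac{1-\theta(t)}{1-t(1-\theta(t))}=\frac{\theta'(t)}{\theta(t)}$$
in probability. By Jensen's inequality, the same bound shows that the left side is bounded in $L^3$. It also makes the diagonal terms $A=B$ negligible. Together with $|\mathcal C_t|/n\to\theta(t)$ this gives (9). The argument applies along any sequence $t_n\to t$, which gives uniformity.

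By (8) and (9),
$$
\sum_tq_t\Delta_t\to\mu_J:=\frac{\pi^2}{4\sigma^2}\int_J(x\theta'(x))^2\,dx\quad\text{in }L^1,\qquad
\max_tq_t\Delta_t=O(\eta\log^4n). \tag{10}
$$

Call a tight triangle *isolated* if no other edge with weight in its slice joins $A$ or $B$ to a different component of $G_t$. Given $\mathcal F_t$ and that a specified triangle is tight, it fails to be isolated with probability at most $2\eta\log^2n$. By (10), whp all tight triangles are isolated.

An isolated triangle shares no edge with another tight triangle of its slice. Edge-disjoint triangles are conditionally independent. So, given that a specified triangle is tight, the slice contains another with probability at most $2\eta\log^2n+q_t\Delta_t=o(1)$. Hence
$$\mathbb P(\text{the slice has a tight triangle}\mid\mathcal F_t)=(1+o(1))\,q_t\Delta_t.$$

We now use Freedman's Poisson limit theorem [10]. It states that if the conditional probabilities of an adapted array of events have maximum tending to $0$ and sum tending to a constant $\mu$, both in probability, then the number of events that occur converges in distribution to Poisson($\mu$). Thus
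$$\mathbb P(\text{no tight triangle})\to e^{-\mu_J}. \tag{11}$$
Each edge of a tight triangle is equally likely to be the heaviest. The same argument therefore gives
$$\mathbb P(\text{no tight triangle whose heaviest edge touches }\mathcal C_t)\to e^{-2\mu_J/3}. \tag{12}$$

### Step 4: tight triangles give shortcuts

In an isolated tight triangle, Kruskal's algorithm accepts the two lighter edges and rejects the heaviest. The cycle of the rejected edge contains the other two, so it is a shortcut.

To decide whether it is a root shortcut, let $\mathcal C'$ be the component of $G_{t+\eta}$ containing the triangle. Condition on $G_{t+\eta}$ and its weights. The root is uniform and the weights between components are i.i.d., so the vertex at which the tree path from the root first meets $\mathcal C'$ is uniform on $\mathcal C'$. It lies in $A\cup B$ with probability $O(\log^2n/n)$. By (10), whp this happens for no tight triangle.

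By isolation, the path from the root then first meets the cycle inside $\mathcal C_t$. The two lighter edges lie on the same side exactly when the heaviest edge touches $\mathcal C_t$. By Step 1, this is the condition for a root shortcut.

So, up to an error of probability $C\omega_J+o(1)$, the events in (11) and (12) are the events that there is no shortcut and no root shortcut, respectively. Let $J$ increase to $(1,\infty)$. Then $\mu_J\to\pi^2I/(4\sigma^2)$, which proves the theorem for $0<\sigma<\infty$.

### Step 5: the cases $\sigma=\infty$ and $\sigma=0$

A shortcut remains a shortcut when $s$ decreases. So the case $\sigma=\infty$ follows by comparing with the exponent $\sigma'\sqrt n$ and letting $\sigma'\to\infty$.

Suppose $\sigma=0$. Take $J=[R-1,R]$. Define tightness using the exponent $s'=\sigma'\sqrt n$, which exceeds $s$ for large $n$, but keep $D$ defined using $s$. With probability $\theta(R-1)-o(1)$, the root lies in $\mathcal C_t$ for every slice.

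When the root lies in $\mathcal C_t$, the values of $D$ on $\mathcal C_t$ are $\mathcal F_t$-measurable. For each triangle, name its two endpoints in $\mathcal C_t$ as $v,v'$ with $D(v)\le D(v')$, and mark the edge at $v$. If there is a tie or the root is outside $\mathcal C_t$, mark one of these two edges by a fixed rule.

By the argument of Step 3, with probability tending to $1-e^{-\mu_J/3}$ there is an isolated tight triangle whose heaviest edge is the marked one. Here $\mu_J$ is computed with $\sigma'$. Write this edge as $vy$. If the root is in $\mathcal C_t$, the tree path to $y$ passes through $v'$ and then through both lighter edges. Since $s\le s'$,
$$D(y)-D(v)\ge z_2^s+z_3^s>z_1^s.$$
So $vy$ is a root shortcut, and
$$\limsup\mathbb P(\mathrm{SWT}_1=T)\le1-\theta(R-1)+e^{-\mu_J/3}.$$
Let $\sigma'\to0$ and then $R\to\infty$. Both probabilities in the theorem tend to $0$. ∎

## 7. Other cost distributions

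In the notation of [1], general costs have the form $f_n(X_e)$ with $f_n$ positive and increasing.

**Corollary 7.** Suppose $s_n\to\infty$ and each $f_n$ is $C^1$. Suppose that for every $R$ there is $\varepsilon>0$ such that $xf_n'(x)/f_n(x)\ge\varepsilon s_n$ on $(0,R]$ for all large $n$. Then the sufficiency statements of Theorem 1 (for $m\le n/2$) and of Theorem 2 hold for the costs $f_n(X_e)$, including the limit of $H_n/n^{1/3}$.

*Proof.* Fix a large $R$. Let $g_n$ equal $f_n$ on $(0,R]$, and continue it beyond $R$ as a power function with matching value and derivative. Theorem 4 applies to $g_n$ with exponent $\varepsilon s_n$, so the conclusions hold for $g_n$.

With probability $\theta(R/2)^2-o(1)$, vertices 1 and 2 lie in a component of $G_{R/2}$ with more than $n/2$ vertices. On this event, in either model, the first $m$ steps from vertex 1 take time at most $mf_n(R/2)$, and $\pi_{1,2}$ costs at most $nf_n(R/2)$.

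We have $f_n(R)\ge2^{\varepsilon s_n}f_n(R/2)$. So the first bound is below $f_n(R)$ when $m=o(s_n)$, and the second is below $f_n(R)$ when $s_n/n^{1/3}\to\infty$. The exploration or geodesic in question therefore uses no edge heavier than $R$, and is the same for $f_n$ and $g_n$. Let $R\to\infty$. ∎

For example, the $n$-independent cost $\exp(-E^{-\alpha})$ satisfies the hypothesis with $s_n=n^\alpha$. For every $\alpha>1/3$, its hopcount has the minimum spanning tree scaling limit.
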